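\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sma}{\wedge}
\newcommand{\ra}{\longrightarrow}
\newcommand{\simar}{\overset\sim\longrightarrow}
\newcommand{\ti}{\widetilde}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\can}{\textup{can}}
\newcommand{\cyc}{\textup{cyc}}
\newcommand{\id}{\textup{id}}
\newcommand{\op}{\textup{op}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\holim}{holim}

\title[The algebraic $K$-theory of $DX$]{Duality in the algebraic $K$-theory of $DX$}
\author{Claude}
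\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite simply-connected complex with Spanier-Whitehead dual $DX$. We show that the Koszul duality between $THH(DX)$ and the free loop space lifts to algebraic $K$-theory: after completion at any prime, the reduced part of Waldhausen's $A(X)$ is the spectrum of $K(\Sph)$-module maps from the reduced part of $K(DX)$ to $TC(\Sph)$. This proves a corrected form of a conjecture of Ralph Cohen, and we identify the error term in the uncorrected form. The proof rests on a theorem about arbitrary ring spectra $R$, connective or not: the trace $K(R) \sma_{K(\Sph)} \Sph \to THH(R)$ is an isomorphism on $p$-adic stable cohomotopy.
\end{abstract}

\maketitle

\parskip 0ex
\tableofcontents
\parskip 2ex

\section{Introduction.}

A finite simply-connected complex $X$ determines two ring spectra, the group ring $\Sigma^\infty_+ \Omega X$ and the Spanier-Whitehead dual $DX = F(X_+,\Sph)$. They are Koszul dual to each other \cite{dgi,bm11}. The algebraic $K$-theory of the first is Waldhausen's $A(X)$. Because this ring is connective, $A(X)$ can be calculated from topological cyclic homology, and hence from the free loop space $LX$ \cite{bhm,dgm}. The second ring is not connective, the theorem of Dundas, Goodwillie and McCarthy does not apply to it, and far less is known about $K(DX)$.

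In topological Hochschild homology the two rings are related by a duality
\begin{equation}\label{eq:thh_duality}
\Sigma^\infty_+ LX \simeq THH(\Sigma^\infty_+ \Omega X) \simeq F(THH(DX),\Sph),
\end{equation}
due to Cohen and Kuhn \cite{kuhn}, and studied for other Koszul dual pairs by Campbell \cite{campbell}. Malkiewich proved that \eqref{eq:thh_duality} is an equivalence of genuine cyclotomic spectra, and took this as a sign of a relation between $A(X)$ and $K(DX)$ \cite{mal_dx}.

Cohen had conjectured that $A(X)$ and $K(DX)$ are dual as modules over $K(\Sph)$. The conjecture is recorded by Blumberg and Mandell \cite{bm11}, who responded to it by describing each of the two spectra as the $K$-theory of a category of modules over the other ring. That result does not express either spectrum in terms of the other. Campbell asked whether the duality holds for $TC$ \cite[\S 1.1]{campbell}. Malkiewich's calculation of $TC(DS^1)$ showed that $K(DX)$ can behave quite differently from $A(X)$ \cite{mal_circle}. For dg algebras in characteristic zero, a pairing between the $K$-groups of Koszul dual algebras has recently been considered in \cite{ceh}.

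In this paper we prove a duality theorem for the spectrum $K(DX)$ itself. Koszul duality is encoded by a map of ring spectra $\Sigma^\infty_+ \Omega X \sma DX \to \Sph$, and this induces pairings on $K$, $TC$ and $THH$. We fix a prime $p$, and write $\Sph_p$ for the $p$-complete sphere, $TC(X)$ for $TC(\Sigma^\infty_+ \Omega X)$, and a tilde for the reduced part of a functor. The trace makes $TC(\Sph)$ and $THH(\Sph) = \Sph$ into $K(\Sph)$-algebras.

\begin{thm}\label{thm:main}
For every finite simply-connected complex $X$, the Koszul pairing induces equivalences
\begin{align}
(\Sigma^\infty_+ LX)\pc &\simar F_{K(\Sph)}(K(DX),\Sph_p), \label{eq:main1} \\
TC(X)\pc &\simar F_{K(\Sph)}(K(DX),TC(\Sph)\pc), \label{eq:main2} \\
\ti A(X)\pc &\simar F_{K(\Sph)}(\ti K(DX),TC(\Sph)\pc). \label{eq:main3}
\end{align}
\end{thm}

So the $K(\Sph)$-module $K(DX)$ determines $A(X)$ and $\Sigma^\infty_+ LX$ at every prime. The most literal reading of Cohen's conjecture would take $K(\Sph)$ as the dualizing object, and ask that the adjoint of the pairing
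\[ c: A(X) \ra F_{K(\Sph)}(K(DX),K(\Sph)) \]
be an equivalence. We determine how far this is from being true.

\begin{thm}\label{thm:cohen}
Let $J$ be the fiber of the trace $K(\Z)\pc \to TC(\Z)\pc$. After $p$-completion, $c$ is the inclusion of the first summand in a splitting
\[ F_{K(\Sph)}(K(DX),K(\Sph)\pc) \simeq A(X)\pc \vee F_{K(\Sph)}(\ti K(DX),J). \]
The map $c$ is an isomorphism on $p$-adic stable cohomotopy, and on Morava $K$-theory at every height $n \geq 2$. The second summand is nonzero whenever $\ti H_*(X;\F_p) \neq 0$.
\end{thm}

The literal conjecture therefore fails for every noncontractible $X$, but only by a $K(\Z)$-module. It becomes true once we invert the maps that are isomorphisms on $p$-adic stable cohomotopy. The spectrum $TC(\Sph)\pc$ appears in Theorem \ref{thm:main} because it is the localization of $K(\Sph)$ with respect to those maps.

Both theorems come from a general fact about algebraic $K$-theory, in which there is no connectivity or finiteness hypothesis.

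\begin{thm}\label{thm:general}
Let $R$ be any associative ring spectrum.
\begin{enumerate}
\item[(a)] There is a natural equivalence
\[ F(\Sigma THH(R)_{hS^1},\Sph_p) \simar F(K(R),\Sph_p). \]
\item[(b)] The trace $K(R) \sma_{K(\Sph)} \Sph \to THH(R)$ induces an equivalence
\[ F(THH(R),\Sph_p) \simar F_{K(\Sph)}(K(R),\Sph_p). \]
\end{enumerate}
\end{thm}

Part (a) calculates the $p$-adic stable cohomotopy of every $K$-theory spectrum $K(R)$. Part (b) concerns base change along the augmentation $K(\Sph) \to \Sph$, which Morava proposed as a tool for studying motives over the sphere \cite{morava}. It says that this base change has the same $p$-adic dual as $THH$.

We deduce a universal coefficient theorem, which computes cyclotomic maps out of $THH(R)$ as $K(\Sph)$-module maps out of $K(R)$ (Theorem \ref{thm:uct}). We also obtain the following three results.

\begin{cor}\label{cor:faithful}
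For finite simply-connected complexes $X$ and $X'$, the functor $TC$ induces an equivalence
\[ F_\cyc((\Sigma^\infty LX')\pc,(\Sigma^\infty LX)\pc) \simar F_{A(*)}(\ti A(X')\pc,\ti A(X)\pc) \]
from cyclotomic maps to $A(*)$-module maps. In particular, the $A(*)$-module $\ti A(X)\pc$ determines $(\Sigma^\infty LX)\pc$ together with its circle action and its Frobenius.
\end{cor}

\begin{cor}\label{cor:whitehead}
If a map of finite complexes $X \to X'$ induces an equivalence $K(DX') \to K(DX)$, then it is an isomorphism on integral homology.
\end{cor}

This is special to the sphere spectrum. For a field $k$, the cochain algebra $F(X_+,Hk)$ of a connected complex always has the same $K$-theory as $k$ \cite{burklund_levy}.

\begin{cor}\label{cor:kunneth}
For all ring spectra $R$ and $R'$, the product $K(R) \sma_{K(\Sph)} K(R') \to K(R \sma R')$ is an isomorphism on $p$-adic stable cohomotopy.
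\end{cor}

The proof of Theorem \ref{thm:general} has two parts. A spectrum whose Morava $K$-theories vanish at all heights $n \geq 2$ has no essential maps to $\Sph_p$. So a theorem of Land, Mathew, Meier and Tamme \cite{lmmt} lets us replace $K(R)$ by $TC$ of the connective cover of $R$. The main step is then to show that $TC(Q)$ and $\Sigma Q_{hS^1}$ have the same $p$-adic dual for \emph{every} bounded below cyclotomic spectrum $Q$, whatever its Frobenius may be (Theorem \ref{thm:tc_dual}). We compare the two by means of a residue map $\Sph_p^{hS^1} \to \Sigma \Sph_p$ that is built from the Segal conjecture.

Section 2 collects background on cyclotomic spectra and on spectra with trivial dual. Section 3 calculates the dual of $TC$. Section 4 proves Theorem \ref{thm:general} and Corollaries \ref{cor:whitehead} and \ref{cor:kunneth}. Section 5 specializes to $DX$, and proves Theorems \ref{thm:main} and \ref{thm:cohen} and Corollary \ref{cor:faithful}.

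\section{Review of cyclotomic spectra and $p$-adic duals.}

We work in $\infty$-categories, so all limits, colimits, smash products and mapping spectra are derived. Group actions are Borel actions, except in the proof of Proposition \ref{prop:segal_lx}. A \emph{$p$-adic equivalence} is a map that becomes an equivalence after smashing with $\Sph/p$. We write $K(R)$ for the connective $K$-theory of perfect $R$-modules.

\subsection{Norms and cyclotomic spectra.}

We always identify $S^1/C_p$ with $S^1$ by the $p$th power map. If $E$ is an $S^1$-spectrum, then
\[ E_{hC_p} \overset N\ra E^{hC_p} \overset\can\ra E^{tC_p} \]
is a cofiber sequence of $S^1$-spectra, and we have $(E^{hC_p})^{hS^1} = E^{hS^1}$ and $(E^{hC_p})^{hC_{p^j}} = E^{hC_{p^{j+1}}}$. The same identities hold for orbits. The letter $N$ denotes every norm map, including the norm $\Sigma E_{hS^1} \to E^{hS^1}$ for the circle. The norms for $C_{p^{j+1}}$ and $S^1$ factor as
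\begin{gather}
E_{hC_{p^{j+1}}} \overset N\ra (E_{hC_p})^{hC_{p^j}} \xrightarrow{N^{hC_{p^j}}} E^{hC_{p^{j+1}}}, \label{eq:norm_finite} \\
\Sigma E_{hS^1} \overset N\ra (E_{hC_p})^{hS^1} \xrightarrow{N^{hS^1}} E^{hS^1}. \label{eq:norm_circle}
\end{gather}
We use the Tate orbit lemma in the following form.

\begin{prop}[{\cite[II.4.1, II.4.2]{ns}}]\label{prop:tate_orbit}
If $E$ is bounded below, the first map of \eqref{eq:norm_finite} is an equivalence and the first map of \eqref{eq:norm_circle} is a $p$-adic equivalence.
\end{prop}

For bounded below $E$, the spectrum $E^{tC_p}$ is $p$-complete and depends only on $E\pc$ \cite[I.2.9]{ns}. The Segal conjecture for $C_p$ identifies it when $E$ is the sphere with the trivial action.

\begin{thm}[\cite{lin,gunawardena}]\label{thm:lin}
The composite $\Sph_p \to \Sph_p^{hC_p} \to \Sph_p^{tC_p}$ is an equivalence.
\end{thm}

Following \cite{ns}, a \emph{cyclotomic spectrum} is an $S^1$-spectrum $Q$ with an equivariant map $\varphi_\ell: Q \to Q^{tC_\ell}$ for each prime $\ell$. These form a presentable stable symmetric monoidal $\infty$-category with unit $\Sph$. The forgetful functor to $S^1$-spectra is conservative and symmetric monoidal, and it preserves colimits \cite[II.1.7, \S IV.2]{ns}. We write $F_\cyc$ for the mapping spectrum, so that $TC(Q) = F_\cyc(\Sph,Q)$.

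If $Y$ is $p$-local then $Y^{tC_\ell} = 0$ for $\ell \neq p$. In that case only $\varphi = \varphi_p$ matters, and by \cite[II.1.5]{ns} there is a fiber sequence
\begin{equation}\label{eq:mapping}
F_\cyc(Q,Y) \ra F(Q,Y)^{hS^1} \xrightarrow{f \,\mapsto\, f^{tC_p}\varphi - \varphi f} F(Q,Y^{tC_p})^{hS^1}.
\end{equation}
In particular $TC(Y)$ is the fiber of $\can^{hS^1} - \varphi^{hS^1}: Y^{hS^1} \to (Y^{tC_p})^{hS^1}$. The Frobenius of $\Sph_p$ is the equivalence of Theorem \ref{thm:lin}. For bounded below $Q$ we have $TC(Q\pc) = TC(Q)\pc$.

\begin{thm}[{\cite[Thm 2.7]{cmm}}]\label{thm:cmm}
The functor $Q \mapsto TC(Q)/p$ preserves all colimits of connective cyclotomic spectra.
\end{thm}

Finally, $THH$ is a symmetric monoidal functor from ring spectra to cyclotomic spectra. The cyclotomic trace $K(R) \to TC(R) = TC(THH(R))$ is a natural transformation of lax symmetric monoidal functors; see \cite{bgt} and \cite[\S 1.1]{hn}.

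\subsection{Spectra with trivial dual.}

Let $D_p E = F(E,\Sph_p)$. Its homotopy groups are the $p$-adic stable cohomotopy groups of $E$.

\begin{df}
A spectrum $E$ is \emph{$D_p$-acyclic} if $D_pE = 0$. A map is a \emph{$D_p$-equivalence} if its cofiber is $D_p$-acyclic. A spectrum $Y$ is \emph{$D_p$-local} if $F(E,Y) = 0$ for every $D_p$-acyclic $E$. For modules and cyclotomic spectra these terms refer to the underlying spectra.
\end{df}

The $D_p$-acyclic spectra are closed under shifts, retracts, colimits, and smash products with arbitrary spectra. By the bar construction, a relative smash product is $D_p$-acyclic as soon as one of its two factors is. Every $p$-adic equivalence is a $D_p$-equivalence, so $D_p$-local spectra are $p$-complete. Every spectrum of the form $D_pE$ is $D_p$-local, and $D_p$-local spectra are closed under shifts, retracts and limits.

\begin{lem}\label{lem:dissonant}
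If the Morava $K$-theories $K(n)_*E$ vanish for $2 \leq n < \infty$, then $E$ is $D_p$-acyclic. This applies to bounded above spectra and to $K(\Z)$-modules.
\end{lem}

\begin{proof}
Let $V$ be a finite $p$-local spectrum of type 2. Then $E \sma V$ is $K(n)$-acyclic for $0 \leq n < \infty$. Finite $p$-local spectra are local with respect to the wedge of these theories \cite[\S 4]{ravenel}, and hence so is $\Sph_p = \holim \Sph/p^k$. Therefore $D_pE \sma F(V,\Sph) \simeq D_p(E \sma V) = 0$. By the K\"unneth theorem, $D_pE$ has no mod $p$ homology. But $D_pE$ is $H\F_p$-local, because $\Sph_p$ is. So $D_pE = 0$.

Bounded above spectra are built from Eilenberg-Mac Lane spectra by colimits, so they are $K(n)$-acyclic for $n \geq 1$. Mitchell proved that $K(\Z)$ is $K(n)$-acyclic for $n \geq 2$ \cite{mitchell}, and the same follows for its modules.
\end{proof}

\begin{rmk}
Let $I$ be the Brown-Comenetz dual of the $p$-local sphere. Since $\Sph_p \simeq F(I,I)$, a spectrum $E$ is $D_p$-acyclic precisely when $I \sma E = 0$. So Theorem \ref{thm:general} can also be read as a statement about $I$-homology.
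\end{rmk}

\section{The dual of topological cyclic homology.}

In this section we calculate $D_p TC(Q)$ for every bounded below cyclotomic spectrum $Q$. We define a comparison map, check it on a single example, and show that this example generates all the others.

\subsection{A residue map.}

By Theorem \ref{thm:lin}, the unit and the norm together give an equivalence of $S^1$-spectra
\[ \Sph_p \vee (\Sph_p)_{hC_p} \simar \Sph_p^{hC_p}. \]
This is the tom Dieck splitting. Let $r$ be the projection to the second summand, so that $rN = \id$. Let $\varepsilon$ be the map that collapses $BC_p$ to a point. We define $\kappa$ to be the composite of $S^1$-maps
\[ \kappa: \Sph_p^{hC_p} \overset r\ra (\Sph_p)_{hC_p} \overset\varepsilon\ra \Sph_p. \]
Let $e: \Sigma(\Sph_p)_{hS^1} \to \Sigma\Sph_p$ be the map that collapses $BS^1$. Its target is $p$-complete, so by Proposition \ref{prop:tate_orbit} there is a unique homotopy class
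\[ \lambda_0: ((\Sph_p)_{hC_p})^{hS^1} \ra \Sigma\Sph_p \qquad \text{with} \qquad \lambda_0 N \simeq e. \]

\begin{df}
The \emph{residue} is the map $\lambda = \lambda_0 \circ r^{hS^1}: \Sph_p^{hS^1} \to \Sigma\Sph_p$.
\end{df}

\begin{lem}\label{lem:residue}
There are homotopies $\lambda \circ N \simeq e$ and $\lambda \circ \kappa^{hS^1} \simeq \lambda$.
\end{lem}

\begin{proof}
The first follows from the factorization \eqref{eq:norm_circle} and the identity $rN = \id$. Combining it with the naturality of the circle norm gives
\[ \lambda \circ \varepsilon^{hS^1} \circ N \simeq \lambda \circ N \circ \Sigma\varepsilon_{hS^1} \simeq e \circ \Sigma \varepsilon_{hS^1} \simeq e. \]
By the uniqueness of $\lambda_0$ we get $\lambda \circ \varepsilon^{hS^1} \simeq \lambda_0$. Precomposing with $r^{hS^1}$ gives the second homotopy.
\end{proof}

For an $S^1$-spectrum $Q$, let $H(Q) = F(Q,\Sph_p)^{hS^1} = D_p(Q_{hS^1})$ be the spectrum of equivariant maps from $Q$ to $\Sph_p$. The residue gives a natural map
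\[ \rho: H(Q) \ra F(Q^{hS^1},\Sigma\Sph_p), \qquad f \mapsto \lambda \circ f^{hS^1}. \]
Here and below, a formula of this kind denotes the map of mapping spectra that is induced by an exact functor and by composition with fixed maps.

\begin{df}
For a cyclotomic spectrum $Q$, let
\[ \theta_Q: H(Q) \ra F(TC(Q),\Sigma\Sph_p) \]
be $\rho$ followed by restriction along the forgetful map $\pi: TC(Q) \to Q^{hS^1}$.
\end{df}

The map $\theta_Q$ is natural on all cyclotomic spectra. Our goal is the following.

\begin{thm}\label{thm:tc_dual}
If $Q$ is a bounded below cyclotomic spectrum then $\theta_Q$ is an equivalence. Therefore $D_p(\Sigma Q_{hS^1}) \simeq D_p TC(Q)$.
\end{thm}

\subsection{A wedge of circles.}

Let
\[ P = \bigvee_{j \geq 0} \Sph_{(p)} \sma (S^1/C_{p^j})_+. \]
The orbit $S^1/C_{p^{j+1}}$ is fixed by $C_p$. With its residual action of $S^1/C_p \cong S^1$, it is isomorphic to $S^1/C_{p^j}$. These isomorphisms define an equivariant map $\psi: P \to P^{hC_p}$, and we make $P$ cyclotomic by setting $\varphi = \can \circ \psi$. The underlying self-map $\psi_0: P \to P^{hC_p} \to P$ carries the $j$th summand to the $(j+1)$st by an equivalence.

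For a $p$-local $S^1$-spectrum $Q$ we have
\begin{equation}\label{eq:product}
F(P,Q)^{hS^1} \simeq \prod_{j \geq 0} Q^{hC_{p^j}}.
\end{equation}
In these coordinates the operation $f \mapsto f^{hC_p} \circ \psi$ is a shift:
\begin{equation}\label{eq:shift}
(f^{hC_p} \circ \psi)_j = f_{j+1} \qquad \text{in} \qquad (Q^{hC_p})^{hC_{p^j}} = Q^{hC_{p^{j+1}}}.
\end{equation}
So $P$ is the familiar object that corepresents $p$-typical $TR$, cf. \cite{bm15,an}. We only need the following consequence.

\begin{lem}\label{lem:generator}
If $Q$ is a connective $p$-local cyclotomic spectrum, every class in $\pi_0 Q$ lies in the image of some cyclotomic map $P \to Q$.
\end{lem}

\begin{proof}
By \eqref{eq:mapping}, \eqref{eq:product} and \eqref{eq:shift}, it suffices to extend the given class $f_0$ to a sequence of classes $f_j \in \pi_0 Q^{hC_{p^j}}$ such that
\[ \can^{hC_{p^j}}(f_{j+1}) = \varphi^{hC_{p^j}}(f_j) \qquad \text{in} \qquad \pi_0 (Q^{tC_p})^{hC_{p^j}}. \]
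By Proposition \ref{prop:tate_orbit}, the fiber of $\can^{hC_{p^j}}$ is the connective spectrum $Q_{hC_{p^{j+1}}}$. Hence $\can^{hC_{p^j}}$ is surjective on $\pi_0$, and we may choose the $f_j$ one at a time.
\end{proof}

We now turn to $\theta_P$. Let $s = \psi^{hS^1}: P^{hS^1} \to P^{hS^1}$. Since $\varphi^{hS^1} = \can^{hS^1} \circ s$, the spectrum $TC(P)$ is the fiber of $\can^{hS^1} \circ (1-s)$. This gives a pullback square
\begin{equation}\label{eq:bhm}
\xymatrix{
TC(P) \ar[r]^-b \ar[d]_-\pi & (P_{hC_p})^{hS^1} \ar[d]^-{N^{hS^1}} \\
P^{hS^1} \ar[r]^-{1-s} & P^{hS^1}. }
\end{equation}
This square and Lemma \ref{lem:fiber_b} below are the calculation of B\"okstedt, Hsiang and Madsen \cite{bhm}, in the form given in \cite[\S IV.3]{ns}. Define
\[ \beta: H(P) \xrightarrow{(N^{hS^1})^* \rho} F((P_{hC_p})^{hS^1},\Sigma\Sph_p) \overset{b^*}\ra F(TC(P),\Sigma\Sph_p). \]
The maps $\beta$ and $\theta_P$ are different. They are related by the operator
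\[ U: H(P) \ra H(P), \qquad f \mapsto \kappa \circ f^{hC_p} \circ \psi. \]

\begin{lem}\label{lem:factor}
There is a homotopy $\theta_P \circ (1 - U) \simeq \beta$.
\end{lem}

\begin{proof}
The composite $\rho U$ is given by $f \mapsto \lambda \circ \kappa^{hS^1} \circ f^{hS^1} \circ s$. The second homotopy of Lemma \ref{lem:residue} identifies it with $f \mapsto \lambda \circ f^{hS^1} \circ s$. In other words $\rho U \simeq s^*\rho$. Using \eqref{eq:bhm}, we conclude
\[ \theta_P (1-U) = \pi^* \rho\, (1-U) \simeq \pi^* (1-s)^* \rho \simeq b^* (N^{hS^1})^* \rho = \beta. \qedhere \]
\end{proof}

Neither $\beta$ nor $1-U$ is an equivalence. We will see that each of them fails by exactly two cells, and that these cancel.

\begin{lem}\label{lem:fiber_b}
The fiber of $\beta$ is equivalent to $\Sph_p \vee \Sigma\Sph_p$.
\end{lem}

\begin{proof}
By naturality of the norm and the first homotopy of Lemma \ref{lem:residue}, the restriction of $\rho$ along $N: \Sigma P_{hS^1} \to P^{hS^1}$ is the map $f \mapsto e \circ \Sigma f_{hS^1}$. This is the tautological equivalence $H(P) \simeq F(\Sigma P_{hS^1},\Sigma\Sph_p)$. By Proposition \ref{prop:tate_orbit}, the first map in the definition of $\beta$ is therefore an equivalence. It follows from \eqref{eq:bhm} that
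\[ \fib \beta \simeq F(\cofib b,\Sigma\Sph_p) \simeq F(\cofib(1-s),\Sigma\Sph_p). \]

Filter $P^{hS^1}$ using the skeleta of $BS^1 = \mathbb{CP}^\infty$. This presents it as the limit of a tower whose $n$th layer is $\Sigma^{-2n}P$, for $n \geq 0$. The map $s$ is pullback along the self-map of $BS^1$ induced by the $p$th power map, followed by a map of coefficients whose underlying map is $\psi_0$. We may take this self-map to be cellular, and it has degree $p^n$ on the $2n$-cell. So $s$ acts on the tower, and on the $n$th layer it is $p^n\psi_0$.

For $n \geq 1$ the map $1 - p^n\psi_0$ is a $p$-adic equivalence. Therefore $\cofib(1-s)$ is $p$-adically equivalent to the cofiber of $1 - \psi_0: P \to P$. The latter is the mapping telescope of a sequence of equivalences between copies of $\Sph_{(p)} \sma S^1_+$. Hence $\fib\beta \simeq F(S^1_+,\Sigma\Sph_p) \simeq \Sph_p \vee \Sigma\Sph_p$.
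\end{proof}

\begin{lem}\label{lem:fiber_u}
The fiber of $1-U$ is equivalent to $\Sph_p \vee \Sigma\Sph_p$, and its map to $H(P)$ is injective on mod $p$ homology.
\end{lem}

\begin{proof}
By \eqref{eq:product} and \eqref{eq:shift}, the fiber of $1-U$ is the limit of the tower
\[ \kappa^{hC_{p^j}}: \Sph_p^{hC_{p^{j+1}}} \ra \Sph_p^{hC_{p^j}}, \qquad j \geq 0. \]
Write $O_j = (\Sph_p)_{hC_{p^j}} = \Sph_p \sma (BC_{p^j})_+$, and let $N_j: O_j \to \Sph_p^{hC_{p^j}}$ be the norm. Let $q = \varepsilon_{hC_{p^j}}: O_{j+1} \to O_j$. This is the map induced by the quotient homomorphism $C_{p^{j+1}} \to C_{p^j}$. Naturality of the norm gives a commuting diagram
\[ \xymatrix @C=4.5em{
& O_{j+1} \ar[r]^-q \ar[d]^-N_-\sim & O_j \ar[d]^-{N_j} \\
\Sph_p^{hC_{p^{j+1}}} \ar[r]^-{r^{hC_{p^j}}} & ((\Sph_p)_{hC_p})^{hC_{p^j}} \ar[r]^-{\varepsilon^{hC_{p^j}}} & \Sph_p^{hC_{p^j}} } \]
in which the marked map is an equivalence by Proposition \ref{prop:tate_orbit}. Put $r_{j+1} = N^{-1} \circ r^{hC_{p^j}}$. Then
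\[ \kappa^{hC_{p^j}} \simeq N_j \circ (q\, r_{j+1}) \qquad \text{and} \qquad (q\, r_{j+1}) \circ N_{j+1} \simeq q, \]
where the second homotopy comes from \eqref{eq:norm_finite} and $rN = \id$. So our tower is interleaved with the tower $(O_j,q)$, and the maps $N_j$ give an equivalence $\holim_j O_j \simeq \fib(1-U)$.

Compatible surjections $\Z \to C_{p^j}$ define a map $\Sph_p \sma B\Z_+ \to \holim_j O_j$. The maps $B\Z \to BC_{p^j}$ are isomorphisms on mod $p$ homology in degrees 0 and 1, and $q$ is zero on mod $p$ homology in degrees at least 2. The cofibers of $\Sph_p \sma B\Z_+ \to O_j$ therefore form a tower of connective spectra whose maps are zero on mod $p$ homology. By the Atiyah-Hirzebruch spectral sequence, their mod $p$ homotopy groups are pro-zero in each degree. These cofibers are $p$-complete, so their limit is zero. Thus
\[ \fib(1-U) \simeq \Sph_p \sma B\Z_+ \simeq \Sph_p \vee \Sigma\Sph_p. \]
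Finally, project from $H(P)$ to its factor $\Sph_p^{hC_p}$ and apply $r$. The resulting map $\fib(1-U) \to H(P) \to O_1$ is induced by $B\Z \to BC_p$, and so it is injective on mod $p$ homology.
\end{proof}

\begin{prop}\label{prop:theta_p}
The map $\theta_P$ is an equivalence.
\end{prop}

\begin{proof}
Lemma \ref{lem:factor} gives a fiber sequence
\[ \fib(1-U) \overset g\ra \fib\beta \ra \fib\theta_P \]
in which $g$ commutes with the maps to $H(P)$. By Lemma \ref{lem:fiber_u}, $g$ is injective on mod $p$ homology. Its source and target are both $\Sph_p \vee \Sigma\Sph_p$, so it is an isomorphism on mod $p$ homology between connective $p$-complete spectra. Hence $g$ is an equivalence and $\fib\theta_P = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tc_dual}]
Let $Z(Q) = \fib\theta_Q$. This is an exact contravariant functor that inverts $p$-adic equivalences. By Theorem \ref{thm:cmm}, it takes colimits of connective cyclotomic spectra to limits. By Proposition \ref{prop:theta_p}, it vanishes on every wedge of copies of $\Sigma^n P$.

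After shifting and localizing, we may assume that $Q$ is connective and $p$-local. Set $Q_0 = Q$. Given an $n$-connective $p$-local $Q_n$, use Lemma \ref{lem:generator} to choose a cyclotomic map from a wedge of copies of $\Sigma^n P$ to $Q_n$ that is surjective on $\pi_n$. Its cofiber $Q_{n+1}$ is $(n+1)$-connective, and $Z(Q_{n+1}) \to Z(Q_n)$ is an equivalence. The colimit of the $Q_n$ is zero, so $Z(Q) \simeq \holim_n Z(Q_n) \simeq Z(0) = 0$.
\end{proof}

\subsection{Removing the homotopy orbits.}

Over $H\Z$, the Gysin sequence shows that a complex with a circle action is zero if its homotopy orbits are zero. This argument needs a complex orientation, so it is not available for stable cohomotopy. We use the Segal conjecture in its place.

\begin{lem}\label{lem:torus}
For each $n \geq 0$, the spectrum $(\Sigma^\infty_+ (BS^1)^n)\pc$ is $D_p$-local.
\end{lem}

\begin{proof}
We show by induction on $n$ that $(\Sigma^\infty_+ (BG \times (BS^1)^n))\pc$ is $D_p$-local for every finite $p$-group $G$. When $n = 0$, it is a retract of $D_p(\Sigma^\infty_+ BG)$ by Carlsson's theorem \cite{carlsson}. For any space $Y$, the transfers give an equivalence
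\[ (\Sigma\Sigma^\infty_+ (Y \times BS^1))\pc \simar \holim_k\, (\Sigma^\infty_+ (Y \times BC_{p^k}))\pc \]
by \cite[4.4.9]{madsen}. Taking $Y = BG \times (BS^1)^{n-1}$, the terms on the right are $D_p$-local by the inductive hypothesis for the groups $G \times C_{p^k}$.
\end{proof}

\begin{prop}\label{prop:orbits}
An $S^1$-spectrum $Q$ is $D_p$-acyclic if and only if $Q_{hS^1}$ is.
\end{prop}

\begin{proof}
One direction is closure under colimits. For the other, let $B = BS^1$ and regard $S^1$-spectra as spectra parametrized over $B$. The cobar construction $[n] \mapsto * \times B^n \times B$ is a cosimplicial space over $B$ by projection to the last factor, and it is coaugmented by the basepoint $* \to B$. On each homotopy fiber over $B$, this is the cobar resolution $\Omega B \to B^\bullet$. Since $B$ is simply-connected, this resolution remains a limit diagram after applying $\Sigma^\infty_+$. That is the convergence of the Eilenberg-Moore spectral sequence \cite{dwyer,bousfield}; see also \cite[\S 3]{bm11}.

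Each level $B^n \times B \to B$ is a product fibration. So after $p$-completion, the free $S^1$-spectrum $\Sph_p \sma S^1_+$ is a limit of the spectra $Y_n = (\Sigma^\infty_+ B^n)\pc$, each of them with the trivial action. Suppose $Q_{hS^1}$ is $D_p$-acyclic. Then $F(Q,Y_n)^{hS^1} = F(Q_{hS^1},Y_n)$ vanishes by Lemma \ref{lem:torus}. Passing to the limit, and using $\Sph_p \sma S^1_+ \simeq F(S^1_+,\Sigma\Sph_p)$, we get
\[ 0 = F(Q,\Sph_p \sma S^1_+)^{hS^1} \simeq F(Q,\Sigma\Sph_p). \qedhere \]
\end{proof}

Combining this with Theorem \ref{thm:tc_dual} gives

\begin{cor}\label{cor:detect}
A bounded below cyclotomic spectrum $Q$ is $D_p$-acyclic if and only if $TC(Q)$ is.
\end{cor}

\section{Recovering $THH$ from algebraic $K$-theory.}

We now pass from $TC$ to $K$-theory, and from connective rings to arbitrary ones.

\subsection{Reduction to connective rings.}

\begin{prop}\label{prop:connective}
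Let $R$ be a ring spectrum with connective cover $R' \to R$. Then the three maps
\[ K(R') \ra K(R), \qquad K(R') \ra TC(R'), \qquad THH(R') \ra THH(R) \]
are $D_p$-equivalences.
\end{prop}

\begin{proof}
By \cite[Cor E]{lmmt}, the first two maps are equivalences after localization at the telescope $T(n)$, for every $n \geq 2$. (It makes no difference whether one uses connective or nonconnective $K$-theory here, since the two differ by a bounded above spectrum.) So their cofibers are $K(n)$-acyclic for $n \geq 2$, and Lemma \ref{lem:dissonant} applies. By the same lemma, $R' \to R$ is a $D_p$-equivalence. So are its smash powers, and so is the map of cyclic bar constructions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
The map in question is the desuspension of the composite
\[ D_p(THH(R)_{hS^1}) \overset\theta\ra F(TC(R),\Sigma\Sph_p) \ra F(K(R),\Sigma\Sph_p), \]
which is natural in $R$. When $R$ is connective, both maps are equivalences by Theorem \ref{thm:tc_dual} and Proposition \ref{prop:connective}. By the same proposition, the two ends of the composite are unchanged when we replace $R$ by its connective cover.
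\end{proof}

\subsection{Base change along the trace.}

The endomorphism ring of the unit cyclotomic spectrum is $TC(\Sph)$. So the map of commutative rings $K(\Sph) \to TC(\Sph)$ determines a symmetric monoidal left adjoint
\[ M \mapsto M_\Sph = M \sma_{K(\Sph)} \Sph \]
from $K(\Sph)$-modules to cyclotomic spectra, whose right adjoint is $TC$. The underlying spectrum of $M_\Sph$ is the ordinary base change along the trace $K(\Sph) \to THH(\Sph) = \Sph$. It is connective if $M$ is.

\begin{lem}\label{lem:unit}
If $M$ is a connective $K(\Sph)$-module, the unit $M \to TC(M_\Sph)$ is a $D_p$-equivalence. Moreover $M$ is $D_p$-acyclic if and only if $M_\Sph$ is.
\end{lem}

\begin{proof}
For $M = K(\Sph)$ the unit is the cyclotomic trace of $\Sph$, which is a $D_p$-equivalence by Proposition \ref{prop:connective}. By Theorem \ref{thm:cmm}, the connective modules whose unit is a $D_p$-equivalence are closed under colimits. Since $K(\Sph)$ generates all connective modules under colimits, this proves the first claim. The second now follows from Corollary \ref{cor:detect}.
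\end{proof}

The cyclotomic trace $K(R) \to TC(R)$ is $K(\Sph)$-linear, so it is adjoint to a natural map of cyclotomic spectra
\[ a_R: K(R)_\Sph \ra THH(R). \]
Theorem \ref{thm:general}(b) is the statement that $a_R$ is a $D_p$-equivalence.

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
Base change preserves $D_p$-equivalences, so by Proposition \ref{prop:connective} we may assume that $R$ is connective. The cyclotomic trace factors as
\[ K(R) \ra TC(K(R)_\Sph) \xrightarrow{TC(a_R)} TC(R). \]
The first map is a $D_p$-equivalence by Lemma \ref{lem:unit}, and the composite is one by Proposition \ref{prop:connective}. So the cofiber of $a_R$ is a connective cyclotomic spectrum whose $TC$ is $D_p$-acyclic. By Corollary \ref{cor:detect}, this cofiber is itself $D_p$-acyclic.
\end{proof}

Because $a_R$ is a cyclotomic map, we can dualize it into more general targets. This gives the universal coefficient theorem.

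\begin{thm}\label{thm:uct}
Let $Y$ be a cyclotomic spectrum such that $Y$ and $Y^{tC_p}$ are $D_p$-local. For every ring spectrum $R$, applying $TC$ and restricting along the trace gives an equivalence
\[ F_\cyc(THH(R),Y) \simar F_{K(\Sph)}(K(R),TC(Y)). \]
In particular, $F_\cyc(THH(R),\Sph_p) \simeq F_{K(\Sph)}(K(R),TC(\Sph)\pc)$.
\end{thm}

\begin{proof}
By adjunction the map is $F_\cyc(a_R,Y)$, so its fiber is $F_\cyc(C,Y)$ where $C$ is the cofiber of $a_R$. Since $C$ is $D_p$-acyclic, both $F(C,Y)$ and $F(C,Y^{tC_p})$ vanish. Hence $F_\cyc(C,Y) = 0$ by \eqref{eq:mapping}. The hypothesis holds for $Y = \Sph_p$ by Theorem \ref{thm:lin}.
\end{proof}

\begin{rmk}
By \eqref{eq:mapping} and Theorem \ref{thm:lin}, $TC(\Sph)\pc$ is the fiber of a map between two copies of $D_p(\Sigma^\infty_+ BS^1)$. So it is $D_p$-local, and by Proposition \ref{prop:connective} it is the $D_p$-localization of $K(\Sph)$. The dualizing object in Theorem \ref{thm:main} is therefore determined by $K(\Sph)$ alone.
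\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:whitehead}]
By Theorem \ref{thm:general}(b), the map $THH(DX') \to THH(DX)$ is a $D_p$-equivalence for every $p$. A commutative ring spectrum is naturally a retract of its $THH$, so $DX' \to DX$ is also a $D_p$-equivalence. Since $X$ and $X'$ are finite, this says that $\Sigma^\infty_+ X \to \Sigma^\infty_+ X'$ is a $p$-adic equivalence for every $p$, and hence an equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kunneth}]
The cofiber $M$ of the product map is a connective $K(\Sph)$-module. By multiplicativity of the trace, $M_\Sph$ is the cofiber of the top map in a commuting square
\[ \xymatrix{
K(R)_\Sph \sma K(R')_\Sph \ar[r] \ar[d]_-{a_R \sma a_{R'}} & K(R \sma R')_\Sph \ar[d]^-{a_{R \sma R'}} \\
THH(R) \sma THH(R') \ar[r]^-\sim & THH(R \sma R'). } \]
The vertical maps are $D_p$-equivalences, so $M_\Sph$ is $D_p$-acyclic. By Lemma \ref{lem:unit}, so is $M$.
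\end{proof}

\section{The duality between $K(DX)$ and $A(X)$.}

Throughout this section $X$ is a finite simply-connected based complex, and we abbreviate
\[ A = \Sigma^\infty_+ \Omega X, \qquad B = DX. \]
We identify $THH(A)$ with $\Sigma^\infty_+ LX$ as a cyclotomic spectrum \cite[\S IV.3]{ns}.

\subsection{The Koszul pairing.}

By \cite[\S 3]{bm11}, the sphere spectrum carries commuting actions of $A$ and $B$ for which the action maps
\begin{equation}\label{eq:koszul}
B \ra F_A(\Sph,\Sph), \qquad A \ra F_B(\Sph,\Sph)
\end{equation}
are equivalences. Together the two actions form a map of ring spectra
\[ \mu: A \sma B \ra F(\Sph,\Sph) = \Sph. \]
The \emph{Koszul pairing} on $K$, $TC$ or $THH$ is the external product followed by $\mu$. These three pairings are compatible under the trace maps, and the one on $THH$ is a map of cyclotomic spectra.

We need to know that this particular pairing realizes the duality \eqref{eq:thh_duality}. This is a form of the duality of \cite{campbell}, and we include a short proof.

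\begin{prop}\label{prop:thh_pairing}
The adjoint of the Koszul pairing is an equivalence
\[ d: THH(A) \simar F(THH(B),\Sph). \]
\end{prop}

\begin{proof}
Write $A^e = A \sma A^\op$ and $B^e = B \sma B^\op$, and regard $\Sph = F(\Sph,\Sph)$ as a bimodule over $A \sma B$ by means of $\mu$. If $M$ is an $A$-bimodule then $M^\dagger = F_{A^e}(M,\Sph)$ is a $B$-bimodule. The bimodule map $\mu: A \sma B \to \Sph$ has two adjoints,
\[ B \ra F_{A^e}(A,\Sph) = A^\dagger \qquad \text{and} \qquad A \ra F_{B^e}(B,\Sph), \]
and these are the equivalences \eqref{eq:koszul}.

Evaluation $M \sma M^\dagger \to \Sph$ gives a pairing
\[ THH(A;M) \sma THH(B;M^\dagger) \ra THH(A \sma B;\Sph) \overset\mu\ra THH(\Sph;\Sph) = \Sph. \]
Its adjoint $d_M: THH(A;M) \to F(THH(B;M^\dagger),\Sph)$ is a natural transformation between exact functors of $M$. For $M = A$, the equivalence $B \simeq A^\dagger$ identifies it with $d$.

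Now take the free bimodule $M = A^e$. Then $THH(A;M) = A$ and $M^\dagger = \Sph$, and the target of $d_M$ is $F(B \sma_{B^e} \Sph,\Sph) \simeq F_{B^e}(B,\Sph)$. The functional $(A \sma B) \sma_{A^e \sma B^e} \Sph \to \Sph$ in our pairing is adjoint to the bimodule map $\mu$. So $d_M$ is the second adjoint of $\mu$ above, and it is an equivalence.

It follows that $d_M$ is an equivalence for every compact bimodule $M$, and it remains to see that $A$ is compact. Identify $A$-bimodules with spectra parametrized over $X \times X$. Then $A$ is the pushforward along the diagonal of the constant sphere spectrum over $X$. The constant spectrum is compact because $X$ is finite. Pushforward preserves compact objects, because its right adjoint, pullback, preserves colimits.
\end{proof}

To promote this to $TC$ we need the Segal conjecture for $LX$. We deduce it from the equivariant duality of \cite{mal_dx}; see also \cite[\S IV.3]{ns}.

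\begin{prop}\label{prop:segal_lx}
The Frobenius $\varphi: \Sigma^\infty_+ LX \to (\Sigma^\infty_+ LX)^{tC_p}$ is a $p$-adic equivalence.
\end{prop}

\begin{proof}
By \cite[Thm 1.1]{mal_dx}, the genuine $C_p$-spectrum $\Sigma^\infty_+ LX$ is equivalent to the spectrum of maps from $THH(DX)$ into the genuine sphere. Theorem \ref{thm:lin} says that $\Sph \to F(EC_{p+},\Sph)$ is a $p$-adic equivalence of genuine $C_p$-spectra. It stays one after we apply $F(THH(DX),-)$. So
\[ (\Sigma^\infty_+ LX)^{C_p} \ra (\Sigma^\infty_+ LX)^{hC_p} \]
is a $p$-adic equivalence. Taking the cofibers of the maps from the homotopy orbits gives the map from the geometric fixed points $\Phi^{C_p} \Sigma^\infty_+ LX \simeq \Sigma^\infty_+ LX$ to the Tate construction, which is $\varphi$.
\end{proof}

\begin{prop}\label{prop:tc_pairing}
The Koszul pairing induces an equivalence
\[ TC(X)\pc \simar F_\cyc(THH(B),\Sph_p). \]
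\end{prop}

\begin{proof}
Let $T = THH(B)$ and $L = THH(A) \sma \Sph_p$. Since $\Sigma^\infty_+ LX$ is connective and of finite type, $L$ is its $p$-completion. The cyclotomic pairing $L \sma T \to \Sph_p$ gives a map
\[ TC(L) = F_\cyc(\Sph,L) \ra F_\cyc(T,L \sma T) \ra F_\cyc(T,\Sph_p), \]
and a compatible map of the fiber sequences \eqref{eq:mapping}. On their second and third terms, it is obtained by applying $(-)^{hS^1}$ to the maps
\[ d: L \ra F(T,\Sph_p), \qquad d': L^{tC_p} \ra F(T,\Sph_p^{tC_p}). \]
Here $d'$ is adjoint to the composite
\[ L^{tC_p} \sma T \xrightarrow{\id \sma \varphi} L^{tC_p} \sma T^{tC_p} \ra (L \sma T)^{tC_p} \ra \Sph_p^{tC_p}. \]
The map $d$ is an equivalence by Proposition \ref{prop:thh_pairing}. Because the pairing commutes with the Frobenius maps, the square
\[ \xymatrix{
L \ar[r]^-d \ar[d]_-\varphi & F(T,\Sph_p) \ar[d]^-{F(T,\varphi)} \\
L^{tC_p} \ar[r]^-{d'} & F(T,\Sph_p^{tC_p}) } \]
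commutes. Its vertical maps are equivalences by Proposition \ref{prop:segal_lx} and Theorem \ref{thm:lin}. So $d'$ is an equivalence as well.
\end{proof}

\subsection{Proof of the duality.}

Restricting $\mu$ gives augmentations $A \to \Sph$ and $B \to \Sph$, and we take the reduced part of each functor to be the fiber of the induced map. For example $K(B) \simeq K(\Sph) \vee \ti K(B)$. If we restrict the Koszul pairing along the unit of one ring, we get the augmentation of the other. So each of our pairings is the sum of the corresponding pairing for $X = *$ and a pairing between the reduced parts.

We will use the theorem of Dundas, Goodwillie and McCarthy \cite{dgm}. It says that for a connective ring spectrum $R$, the map $R \to H\pi_0 R$ induces an equivalence on the fiber of $K(-)\pc \to TC(-)\pc$. Since $\pi_0 A = \pi_0 \Sph = \Z$, it gives an equivalence and a fiber sequence of $K(\Sph)$-modules
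\begin{equation}\label{eq:dgm}
\ti A(X)\pc \simar \ti{TC}(X)\pc, \qquad\qquad J \ra K(\Sph)\pc \ra TC(\Sph)\pc.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map \eqref{eq:main1} is the composite
\[ (\Sigma^\infty_+ LX)\pc \ra F(THH(B),\Sph_p) \ra F_{K(\Sph)}(K(B),\Sph_p) \]
of the equivalences from Proposition \ref{prop:thh_pairing} and Theorem \ref{thm:general}(b). The map \eqref{eq:main2} is the composite
\[ TC(X)\pc \ra F_\cyc(THH(B),\Sph_p) \ra F_{K(\Sph)}(K(B),TC(\Sph)\pc) \]
of the equivalences from Proposition \ref{prop:tc_pairing} and Theorem \ref{thm:uct}. By construction, each composite is adjoint to the trace on $K(B)$ followed by the Koszul pairing. We get \eqref{eq:main3} by taking the reduced summand of \eqref{eq:main2} and applying \eqref{eq:dgm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faithful}]
The spectrum $(\Sigma^\infty_+ LX)\pc \simeq D_p THH(B)$ is $D_p$-local. By Proposition \ref{prop:segal_lx}, so is its Tate construction. Both properties pass to the cyclotomic retract $Y = (\Sigma^\infty LX)\pc$. Now apply Theorem \ref{thm:uct} to this $Y$ and to $R = \Sigma^\infty_+ \Omega X'$, take the reduced summand in $X'$, and use \eqref{eq:dgm}. The sources may be $p$-completed because the targets are $p$-complete.
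\end{proof}

\subsection{The error term in Cohen's conjecture.}

\begin{proof}[Proof of Theorem \ref{thm:cohen}]
Let $M = \ti K(DX)$. The map $c$ is the sum of the identity of $K(\Sph)$ and a reduced map $\ti c$. Since the trace is multiplicative, the equivalence \eqref{eq:main3} factors as
\[ \ti A(X)\pc \overset{\ti c}\ra F_{K(\Sph)}(M,K(\Sph)\pc) \ra F_{K(\Sph)}(M,TC(\Sph)\pc). \]
So $\ti c$ is the inclusion of a summand. The complement is the fiber of the second map, which is $F_{K(\Sph)}(M,J)$ by \eqref{eq:dgm}. This is a $K(\Z)$-module because $J$ is one. By Lemma \ref{lem:dissonant}, it is $K(n)$-acyclic for $n \geq 2$ and $D_p$-acyclic.

Now suppose that $\ti H_*(X;\F_p) \neq 0$. We regard $H\F_p$ as a commutative $K(\Sph)$-algebra through $\pi_0 K(\Sph) = \Z$, and we claim that
\begin{equation}\label{eq:two_claims}
H\F_p \sma_{K(\Sph)} M \neq 0 \qquad \text{and} \qquad F_{K(\Sph)}(H\F_p,J) \neq 0.
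\end{equation}
The first module in \eqref{eq:two_claims} is a wedge of shifts of $H\F_p$. So the two claims together imply that
\[ F_{K(\Sph)}(H\F_p,F_{K(\Sph)}(M,J)) \simeq F_{K(\Sph)}(H\F_p \sma_{K(\Sph)} M,J) \]
is nonzero, and therefore that $F_{K(\Sph)}(M,J)$ is nonzero.

If the first claim failed, then $F_{K(\Sph)}(M,H\F_p)$ would vanish. The $K(\Sph)$-module $\Sph/p$ is the limit of its Postnikov truncations, and each of these is built from finitely many shifts of $H\F_p$. So $F_{K(\Sph)}(M,\Sph/p)$ would vanish too. By \eqref{eq:main1} this spectrum is $(\Sigma^\infty LX)/p$, which contains the nonzero spectrum $(\Sigma^\infty X)/p$ as a retract. This is a contradiction.

For the second claim we use two known results. The map from $K(\Z)\pc$ to its $K(1)$-localization is an isomorphism on homotopy groups in high degrees, by the Quillen-Lichtenbaum theorem of Voevodsky and Rost \cite{voevodsky}; see \cite{cm} for this formulation. The same is true of $TC(\Z)\pc$, by the calculations of \cite{bokstedt_madsen} at odd primes and \cite{rognes} at the prime 2.

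Let $V$ be a finite spectrum of type 2. Its smash product with any $K(1)$-local spectrum is zero, so $J \sma V$ is bounded above. On the other hand, the lowest homotopy group of $J$ is $\pi_{-2}J \cong \pi_{-1}TC(\Z)\pc \cong \Z_p$, so $J \sma V$ is not zero. Its highest nonzero homotopy group, say in degree $m$, is $p$-power torsion and hence contains a copy of $\Z/p$. This gives an essential map of $K(\Sph)$-modules $\Sigma^m H\F_p \to J \sma V$. Therefore $F_{K(\Sph)}(H\F_p,J) \sma V \neq 0$, which proves the second claim.
\end{proof}

\begin{rmk}
Like \eqref{eq:thh_duality}, our duality runs in one direction. It recovers $A(X)\pc$ from $K(DX)$, but it does not calculate the homotopy groups of $K(DX)$, because $D_p$ annihilates every bounded above spectrum. In the other direction, Theorem \ref{thm:uct} identifies the dual of $A(X)$ as
\[ F_{K(\Sph)}(A(X),TC(\Sph)\pc) \simeq F_\cyc(\Sigma^\infty_+ LX,\Sph_p), \]
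and this holds for every connected space $X$.
\end{rmk}

\begin{thebibliography}{LMMT24}

\bibitem[AN21]{an}
B.~Antieau and T.~Nikolaus, \emph{Cartier modules and cyclotomic spectra}, J. Amer. Math. Soc. \textbf{34} (2021), 1--78.

\bibitem[BGT14]{bgt}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. \textbf{260} (2014), 191--232.

\bibitem[BHM93]{bhm}
M.~B{\"o}kstedt, W.~C. Hsiang, and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993), 465--539.

\bibitem[BL23]{burklund_levy}
R.~Burklund and I.~Levy, \emph{On the $K$-theory of regular coconnective algebras}, Selecta Math. \textbf{29} (2023).

\bibitem[BM11]{bm11}
A.~J. Blumberg and M.~A. Mandell, \emph{Derived Koszul duality and involutions in the algebraic $K$-theory of spaces}, J. Topol. \textbf{4} (2011), 327--342.

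\bibitem[BM15]{bm15}
A.~J. Blumberg and M.~A. Mandell, \emph{The homotopy theory of cyclotomic spectra}, Geom. Topol. \textbf{19} (2015), 3105--3147.

\bibitem[B{\"o}M94]{bokstedt_madsen}
M.~B{\"o}kstedt and I.~Madsen, \emph{Topological cyclic homology of the integers}, Ast\'erisque \textbf{226} (1994), 57--143.

\bibitem[Bou87]{bousfield}
A.~K. Bousfield, \emph{On the homology spectral sequence of a cosimplicial space}, Amer. J. Math. \textbf{109} (1987), 361--394.

\bibitem[Cam14]{campbell}
J.~A. Campbell, \emph{Derived Koszul duality and topological Hochschild homology}, arXiv:1401.5147 (2014).

\bibitem[Car84]{carlsson}
G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. \textbf{120} (1984), 189--224.

\bibitem[CEH26]{ceh}
X.~Chen, F.~Eshmatov, and M.~Huang, \emph{Algebraic $K$-theory, cohomotopy $K$-groups, and Koszul duality}, arXiv:2605.05128 (2026).

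\bibitem[CM21]{cm}
D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem[CMM21]{cmm}
D.~Clausen, A.~Mathew, and M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. \textbf{34} (2021), 411--473.

\bibitem[DGI06]{dgi}
W.~G. Dwyer, J.~P.~C. Greenlees, and S.~Iyengar, \emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006), 357--402.

\bibitem[DGM13]{dgm}
B.~I. Dundas, T.~G. Goodwillie, and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Algebra and Applications, vol.~18, Springer, 2013.

\bibitem[Dwy74]{dwyer}
W.~G. Dwyer, \emph{Strong convergence of the Eilenberg-Moore spectral sequence}, Topology \textbf{13} (1974), 255--265.

\bibitem[Gun80]{gunawardena}
J.~H.~C. Gunawardena, \emph{Segal's conjecture for cyclic groups of (odd) prime order}, J.~T. Knight Prize Essay, University of Cambridge, 1980.

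\bibitem[HN20]{hn}
L.~Hesselholt and T.~Nikolaus, \emph{Topological cyclic homology}, Handbook of Homotopy Theory, CRC Press, 2020; arXiv:1905.08984.

\bibitem[Kuh04]{kuhn}
N.~J. Kuhn, \emph{The McCord model for the tensor product of a space and a commutative ring spectrum}, Categorical Decomposition Techniques in Algebraic Topology, Birkh\"auser, 2004, pp.~213--235.

\bibitem[Lin80]{lin}
W.~H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 449--458.

\bibitem[LMMT24]{lmmt}
M.~Land, A.~Mathew, L.~Meier, and G.~Tamme, \emph{Purity in chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. \textbf{37} (2024); arXiv:2001.10425.

\bibitem[Mad95]{madsen}
I.~Madsen, \emph{Algebraic $K$-theory and traces}, Current Developments in Mathematics, International Press, 1995.

\bibitem[Mal17a]{mal_dx}
C.~Malkiewich, \emph{Cyclotomic structure in the topological Hochschild homology of $DX$}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1505.06778.

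\bibitem[Mal17b]{mal_circle}
C.~Malkiewich, \emph{The topological cyclic homology of the dual circle}, J. Pure Appl. Algebra \textbf{221} (2017); arXiv:1610.06898.

\bibitem[Mit90]{mitchell}
S.~A. Mitchell, \emph{The Morava $K$-theory of algebraic $K$-theory spectra}, $K$-Theory \textbf{3} (1990), 607--626.

\bibitem[Mor11]{morava}
J.~Morava, \emph{The cosmic Galois group as Koszul dual to Waldhausen's $A(*)$}, arXiv:1108.4627 (2011).

\bibitem[NS18]{ns}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Rav84]{ravenel}
D.~C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

\bibitem[Rog99]{rognes}
J.~Rognes, \emph{Topological cyclic homology of the integers at two}, J. Pure Appl. Algebra \textbf{134} (1999), 219--286.

\bibitem[Voe11]{voevodsky}
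V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
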